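\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbf{R}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[The singular set for GJE]{Codimension one partial regularity for generated Jacobian equations with arbitrary smooth densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the singular set of solutions to the second boundary value problem for generated Jacobian equations (GJEs) when the target is not convex and the densities may vanish. The generating function is smooth and satisfies A3w on a convex pair of ambient domains. For any smooth nonnegative densities we prove that, where the source density is positive, solutions are smooth outside a relatively closed set of dimension at most $n-1$. This bound is attained, and nothing is assumed about the shape or regularity of the supports. For GJEs the singular set was known to be Lebesgue null for positive densities, while the bound $n-1$ was known for the quadratic cost with positive densities on smooth domains. The main step is an estimate of Sard type for the preimage of the zero set of a smooth function. It rests on a divergence identity, averaged over random triangles of supporting functions, in which A3w supplies the sign.
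\end{abstract}

\maketitle

\section{Introduction}

The regularity theory for generated Jacobian equations asks that the target be convex, in a sense fixed by the generating function, and that its density be bounded below. The motivating applications rarely meet either request. A reflector or lens is typically designed to cast a picture, and pictures have dark regions of complicated shape. The optical surface then has creases, and one wants to know how large its singular set can be. We show that under the condition A3w the singular set has codimension at least one.

The problem we study is
\begin{align}
\label{eq:gje} |\det DY(\cdot,u,Du)| &= \frac{f(\cdot)}{f^*(Y(\cdot,u,Du))}\quad\text{in }\Omega,\\
\label{eq:bvp} Y(\cdot,u,Du)(\Omega)&=\Omega^*,
\end{align}
where $\Omega,\Omega^*\subset\R^n$ are open, $n\ge2$, and $Y$ is derived from a generating function $g$. It is understood in the weak sense that $Y(\cdot,u,Du)$ pushes $f$ forward to $f^*$. The definitions, and the precise statements of Theorems \ref{thm:smooth}, \ref{thm:rough} and \ref{thm:sard}, are in Section \ref{sec:g}.

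We first recall what is known for optimal transport with the quadratic cost, where $Y=Du$. Caffarelli \cite{Caf} proved interior regularity for convex targets and showed that it fails in general. Figalli \cite{Fig} in the plane, and Figalli and Kim \cite{FK} in all dimensions, proved regularity outside a closed null set. The points of nondifferentiability of a convex function form a set of dimension at most $n-1$, so this is the expected size of the singular set. The difficulty is that the singular set contains the closure of these points. Finer descriptions are available for targets with separated convex components \cite{KM,CL} and for polyhedral targets \cite{Poly}. The work closest to ours is the recent paper of Chen, Li, Li, Liu, and Wu \cite{Dim}. They prove that the singular set has Hausdorff dimension at most $n-1$ when the domains are smooth and the densities are smooth and pinched between positive constants.

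For other costs, regularity is governed by the condition of Ma, Trudinger, and Wang \cite{MTW}, whose weak form A3w is necessary by work of Loeper \cite{Loe}. Trudinger \cite{Tru14} extended the condition to GJEs. Under A3w and a convexity condition on the target, strict convexity and $C^{1,\alpha}$ regularity were proved for costs in \cite{FKM,CW}, and for GJEs by Guillen and Kitagawa \cite{GK} and Rankin \cite{Ran}. Without convexity of the target, and without A3w, there are the partial regularity theorems of De Philippis and Figalli \cite{DF} for costs and of Jhaveri \cite{Jha} for GJEs. These treat continuous positive densities and show that the singular set has measure zero.

We keep A3w and, as in \cite{GK,Ran}, a convex pair of ambient domains on which the generating function is defined. We drop the convexity of the target and obtain the sharp bound $n-1$. We also let the densities vanish. In particular $f$ and $f^*$ may be any smooth nonnegative functions, so that $\Omega^*=\{f^*>0\}$ can be an arbitrary open subset of the ambient domain, even one whose boundary has positive measure. We have not found this last statement in the literature for the quadratic cost either. We do not prove that the singular set is rectifiable or has finite $\mathcal H^{n-1}$ measure, and our argument needs A3w.

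The proof has two parts. The first shows that a point can be singular only if one of its images lies on $\partial\Omega^*$. For the quadratic cost this is due to Figalli and Kim. The second, which is the main part, bounds the preimage of the zero set of a smooth function $P$. It uses the equation only through the estimate $|\{|P\circ Y|\le s\}|\le Cs$, and this estimate is automatic for $P=f^*$. We cover the intersection of the preimage with a line by intervals adapted to the solution, and follow the number of intervals as the scale decreases. If the number grows quickly, then $P$ has many separated zeros in one approximate subdifferential. A polynomial of one variable cannot have these zeros, so $P$ must vary in a second direction. The total amount of such variation in a layer $\{|P|\le s\}$ is controlled by a divergence identity, and A3w gives the sign of the one term in the identity that is too large to treat as an error.

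The paper is arranged as follows. Section \ref{sec:g} contains the definitions and main results. Section \ref{sec:sub} collects properties of approximate subdifferentials, and Section \ref{sec:strict} uses them to prove strict $g$-convexity. The layer estimate is in Section \ref{sec:layer} and the covering argument in Section \ref{sec:zero}. We deduce the partial regularity in Section \ref{sec:partial}. The appendix proves the form of quantitative quasiconvexity that we need.

\section{Generating functions and generalised solutions}\label{sec:g}

We use the framework of \cite{Tru14,GK,Ran}. Fix bounded domains $U,V\subset\R^n$ and compact intervals $J_0\subset J$. The generating function satisfies the following conditions.

\medskip
\noindent\textbf{A0.} $g\in C^\infty(\Gamma)$, where $\Gamma\subset\R^n\times\R^n\times\R$ is open and its fibres $I_{x,y}=\{z;(x,y,z)\in\Gamma\}$ are intervals. For $(x,y)\in\overline U\times\overline V$ we have $g(x,y,I_{x,y})\supset J$.

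\noindent\textbf{A1.} For each $x$ the map $(y,z)\mapsto(g,g_x)(x,y,z)$ is injective.

\noindent\textbf{A1$^*$.} For each $(y,z)$ the map $x\mapsto (g_y/g_z)(x,y,z)$ is injective.

\noindent\textbf{A2.} On $\Gamma$ we have $g_z<0$ and $\det(g_{x_iy_j}-g_z^{-1}g_{x_iz}g_{y_j})\ne0$.
\medskip

The inverse of the map in A1 is written $(Y,Z)(x,u,p)$, and we put $A=g_{xx}(x,Y,Z)$. The dual function $g^*$ is defined by $g(x,y,g^*(x,y,t))=t$. It is decreasing in $t$ and $g^*_y=-g_y/g_z$. Set
\begin{align*}
V_{x,t}&=\{g_x(x,y,g^*(x,y,t));\ y\in\overline V\},\\
\mathcal U_0&=\{(x,t,p);\ x\in\overline U,\ t\in J,\ p\in V_{x,t}\}.
\end{align*}
Then $\mathcal U_0$ is compact and $Y,A$ are smooth in a neighbourhood of it.

\begin{definition}
A function $\phi=g(\cdot,y,z)$ with $y\in\overline V$ is called $g$-affine, with focus $y$, if it is defined on all of $\overline U$ and takes its values there in $J$. We write $q_\phi=-(g_y/g_z)(\cdot,y,z)$. A curve $\{x_\theta\}_{\theta\in[0,1]}\subset\overline U$ is a $g$-segment with respect to $\phi$ if $q_\phi(x_\theta)$ is affine in $\theta$.
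\end{definition}

The remaining conditions concern curvature, ambient convexity, and height.

\medskip
\noindent\textbf{A3w.} On $\mathcal U_0$ we have $D_{p_kp_l}A_{ij}\,\xi_i\xi_j\eta_k\eta_l\ge0$ whenever $\xi\cdot\eta=0$.

\noindent\textbf{AC.} The sets $V_{x,t}$, for $x\in\overline U$ and $t\in J$, and the sets $q_\phi(\overline U)$, for $g$-affine $\phi$, are convex.

\noindent\textbf{AH.} For $x\in\overline U$, $y\in\overline V$ and $t\in J_0$ the function $g(\cdot,y,g^*(x,y,t))$ is $g$-affine.
\medskip

\emph{All of these conditions are assumed throughout.} Conditions of the types AC and AH are the usual ones under which A3w yields the Loeper maximum principle; compare \cite[Theorem 2.5]{GK}. They do not restrict the shape of $\Omega$ or $\Omega^*$. In optimal transport, where $g=-c(x,y)-z$, AH holds on taking $J$ large. For the quadratic cost $U,V$ may be any balls. Generating functions from optics are discussed in \cite{Tru14,GK,JT}.

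\begin{definition}
A function $u:\overline U\to\operatorname{int}J_0$ is $g$-convex if for each $x\in\overline U$ some $g$-affine function lies below $u$ on $\overline U$ and equals $u$ at $x$. The set of foci of these supports is $Yu(x)$. We say $u$ is strictly $g$-convex at $x$ if no support at $x$ meets $u$ at another point.
\end{definition}

A function given only on $\Omega$ is extended by the supremum of its supports, and the height restriction applies to this extension. A $g$-convex function is Lipschitz and locally semiconvex. We let $T$ be a Borel selection of $Yu$, so $T=Y(\cdot,u,Du)$ almost everywhere in $U$.

Let $\Omega\subset U$ and $\Omega^*\subset V$ be open. The densities $f,f^*$ are always bounded Borel functions which vanish outside $\Omega,\Omega^*$ respectively, and have a positive lower bound on each compact subset of these sets.

\begin{definition}
A $g$-convex function $u$ is a generalised solution of \eqref{eq:gje}, \eqref{eq:bvp} if
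\begin{equation}\label{eq:push}
\int_{T^{-1}(S)}f=\int_Sf^*\quad\text{for every Borel set }S\subset\overline V.
\end{equation}
Its singular set is the relatively closed set
\[\Sigma=\{x\in\Omega;\ Yu(x)\cap\partial\Omega^*\ne\emptyset\}.\]
\end{definition}

We can now state the main result.

\begin{theorem}\label{thm:smooth}
Let $f$ be smooth in $\Omega$. Let $f^*=F\chi_D$ and $\Omega^*=D\cap\{F>0\}$, where $F\in C^\infty(\R^n)$ is nonnegative and $D$ is either $\R^n$ or a bounded smooth domain. Then each generalised solution $u$ lies in $C^\infty(\Omega\setminus\Sigma)$. For every $\Omega'\subset\subset\Omega$ and $\epsilon>0$ there is $C$, independent of $u$, such that
\begin{equation}\label{eq:mink}
|\{x\in\Omega';\ \dist(x,\Sigma)<r\}|\le Cr^{1-\epsilon}\quad\text{for }0<r<1.
\end{equation}
In particular $\Sigma$ has Hausdorff dimension at most $n-1$.
\end{theorem}

The dimension cannot be lowered; see Remark \ref{rem:sharp}. For optimal transport we obtain the following.

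\begin{corollary}\label{cor:ot}
(1) Let $g=-c(x,y)-z$ satisfy the conditions above and let $f,f^*\in C^\infty(\R^n)$ be probability densities vanishing outside $U,V$ respectively. Then the optimal map is a smooth diffeomorphism between $\{f>0\}\setminus\Sigma$ and $\{f^*>0\}\setminus\Sigma^*$, where $\Sigma,\Sigma^*$ are relatively closed and have Hausdorff dimension at most $n-1$.

(2) Let $f,f^*$ be any smooth probability densities on the round sphere $\mathbf S^n$. The optimal map for the squared distance is smooth in $\{f>0\}$ outside a relatively closed set of Hausdorff dimension at most $n-1$.
\end{corollary}

Theorem \ref{thm:smooth} is a case of a statement that needs no continuity of the densities.

\begin{theorem}\label{thm:rough}
A generalised solution is strictly $g$-convex, and has locally H\"older continuous gradient, in $\Omega\setminus\Sigma$. Suppose $\partial\Omega^*$ is covered by the zero sets of finitely many functions $P\in C^\infty(\R^n)$, each satisfying
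\begin{equation}\label{eq:tame}
\int_{\{|P|\le s\}}f^*\le Cs\quad\text{for all }s>0.
\end{equation}
Then \eqref{eq:mink} holds.
\end{theorem}

The dimension bound comes from the next theorem, which concerns arbitrary $g$-convex functions. The gradient of $P$ is allowed to vanish.

\begin{theorem}\label{thm:sard}
Let $B_R\subset B_{2R}\subset B_{3R}\subset U$ be concentric balls, $P\in C^\infty(\R^n)$, and $u$ a $g$-convex function with
\begin{equation}\label{eq:sublevel}
|\{x\in B_{3R};\ |P(T(x))|\le s\}|\le\Lambda s\quad\text{for all }s>0.
\end{equation}
Let $\Sigma_P$ be the set of $x\in B_{3R}$ such that $P$ has a zero in $Yu(x)$. Then for each $\epsilon>0$ there is $C$, independent of $u$, with
\[|\{x\in B_R;\ \dist(x,\Sigma_P)<r\}|\le Cr^{1-\epsilon}\quad\text{for }0<r<1.\]
\end{theorem}

\section{Approximate subdifferentials}\label{sec:sub}

Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $g,U,V,J$ and, from Section \ref{sec:layer} on, also on $P,R,\Lambda$. We write $a\approx b$ for $ca\le b\le Ca$. The changes of variable $y\mapsto g_x(x,y,g^*(x,y,t))$ and $x\mapsto q_\phi(x)$ have Lipschitz inverses and change volumes by bounded factors.

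We start from a version of Guillen and Kitagawa's quantitative quasiconvexity \cite[Theorem 2.5]{GK}. A proof is in Appendix \ref{app}.

\begin{lemma}\label{lem:qq}
Let $F:[0,1]\to\R$ be one of the following functions.
\begin{enumerate}
\item[(a)] $F(\theta)=g^*(x_\theta,y,\phi(x_\theta))$, where $y\in\overline V$ and $x_\theta$ is a $g$-segment with respect to the $g$-affine function $\phi$.
\item[(b)] $F(\theta)=\psi_\theta(x')$, where $\psi_\theta$ is the $g$-affine function with value $t$ and gradient $(1-\theta)p_0+\theta p_1$ at $x$. Here $x,x'\in\overline U$, $t\in J_0$ and $p_0,p_1\in V_{x,t}$.
\end{enumerate}
There is a constant $M\ge1$ such that for $0<\theta<1$
\begin{equation}\label{eq:qq}
\frac{F(\theta)-F(0)}{\theta}\le M\,\frac{[F(1)-F(\theta)]_+}{1-\theta}.
\end{equation}
Consequently
\begin{equation}\label{eq:qq2}
F(\theta)-F(0)\le\min\{1,M\theta\}\,[F(1)-F(0)]_+.
\end{equation}
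\end{lemma}

Let $u$ be $g$-convex. For $y\in\overline V$ put
\[v(y)=\max_{x\in\overline U}g^*(x,y,u(x)),\qquad\phi_y=g(\cdot,y,v(y)),\qquad d(x,y)=u(x)-\phi_y(x).\]
Thus $\phi_y$ is the support of $u$ with focus $y$. The function $d$ is continuous and nonnegative, and $Yu(x)=\{y;d(x,y)=0\}$.

For fixed $x\in\overline U$ we use $p(x,y)=g_x(x,y,g^*(x,y,u(x)))$ as a coordinate on $\overline V$. It ranges over the convex set $V_x=V_{x,u(x)}$ and is Lipschitz in $x$. Let $\psi_{x,p}$ be the $g$-affine function with value $u(x)$ and gradient $p$ at $x$. The approximate subdifferential of height $h\ge0$ is
\[K_h(x)=\{p\in V_x;\ \psi_{x,p}\le u+h\text{ on }\overline U\}.\]

When $p=p(x,y)$ the functions $\psi_{x,p}$ and $\phi_y$ differ only in $z$. Since $g_z\approx-1$,
\begin{equation}\label{eq:samefocus}
\psi_{x,p}-\phi_y\approx d(x,y)\ \text{ on }\overline U,\qquad|p(x,y)-D\phi_y(x)|\le Cd(x,y).
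\end{equation}
As $\max(\phi_y-u)=0$, it follows that
\begin{equation}\label{eq:dK}
d(x,y)\le h\ \Rightarrow\ p(x,y)\in K_{Ch}(x),\qquad p(x,y)\in K_h(x)\ \Rightarrow\ d(x,y)\le Ch.
\end{equation}

\begin{lemma}\label{lem:growth}
The sets $K_h(x)$ are compact and convex. If $p_0\in K_0(x)$ and $\lambda\ge1$ then
\[K_{\lambda h}(x)-p_0\subset M\lambda\,(K_h(x)-p_0).\]
In particular $|K_h(x)|>0$ for $h>0$.
\end{lemma}

\begin{proof}
Convexity follows from \eqref{eq:qq2} in case (b). Take $p_1\in K_{\lambda h}(x)$ and $\theta=1/(M\lambda)$. Since $\psi_0\le u$, the same inequality gives
\[\psi_\theta\le\psi_0+\lambda^{-1}(u+\lambda h-\psi_0)\le u+h.\]
This is the inclusion. The last claim holds because $K_{\lambda h}(x)=V_x$ for large $\lambda$.
\end{proof}

For $0<h\le1$ we measure the size of $K_h(x)$, and its width in the direction $e_1$, by
\[\ell_h(x)=\diam K_h(x)+\sqrt h,\qquad w_h(x)=\max_{p,p'\in K_h(x)}(p-p')\cdot e_1+\sqrt h.\]
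Both increase with $h$, and by at most the factor $M\lambda$ when $h$ is replaced by $\lambda h$. If $y_0\in Yu(x)$ and $y\in\overline V$, then \eqref{eq:samefocus}, \eqref{eq:dK} and Lemma \ref{lem:growth} give
\begin{align}
\label{eq:grad}|D\phi_y(x)-D\phi_{y_0}(x)|&\le C(1+d(x,y)/h)\,\ell_h(x),\\
\label{eq:grad1}|D_1\phi_y(x)-D_1\phi_{y_0}(x)|&\le C(1+d(x,y)/h)\,w_h(x).
\end{align}

Our coverings will use the intervals
\[I_h(x)=\{x+\tau e_1;\ |\tau|\le c_0h/w_h(x)\},\]
where $c_0\in(0,1/2)$ is fixed by the next lemma. Note that $|I_h(x)|\le\sqrt h$.

\begin{lemma}\label{lem:slow}
For a sufficiently small constant $c_0$ the following holds. If $x'\in I_h(x)\subset U$, then for every $y\in\overline V$
\begin{equation}\label{eq:slow}
\tfrac12(d(x,y)+h)\le d(x',y)+h\le2(d(x,y)+h).
\end{equation}
Moreover $w_h(x')\approx w_h(x)$ and $\ell_h(x')\approx\ell_h(x)$.
\end{lemma}

\begin{proof}
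Let $y_0\in Yu(x)$. By \eqref{eq:grad1} and Taylor's formula
\[|\phi_{y_0}(x')-\phi_y(x')-d(x,y)|\le Cc_0(d(x,y)+h)\le\tfrac12(d(x,y)+h).\]
Taking $y\in Yu(x')$ shows $0\le d(x',y_0)\le h/2$. Now \eqref{eq:slow} follows from $d(x',y)=d(x',y_0)+\phi_{y_0}(x')-\phi_y(x')$. The comparisons of $w_h$ and $\ell_h$ follow from \eqref{eq:slow}, \eqref{eq:dK}, Lemma \ref{lem:growth}, and the bound $|p(x,y)-p(x',y)|\le C\sqrt h$.
\end{proof}

\section{Strict convexity at interior points of the target}\label{sec:strict}

The next lemma extends to GJEs a result of Figalli and Kim \cite{FK}. For convex targets and pinched densities it is proved in \cite[Theorem 2.3]{GK} and \cite[Theorem 1]{Ran}. Since our densities degenerate we give a direct proof. It follows Caffarelli's plan of working at an extremal point of the contact set, with a comparison of masses, in the spirit of \cite{JS}, in place of the Aleksandrov estimates.

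\begin{lemma}\label{lem:strict}
Let $u$ be a generalised solution, $x_0\in\Omega$, and $y_0\in Yu(x_0)\cap\Omega^*$. Then the contact set $G=\{x\in\overline U;d(x,y_0)=0\}$ equals $\{x_0\}$.
\end{lemma}

\begin{proof}
In this proof constants may depend on anything except $h$. For small $h\ge0$ the function $\phi^h=g(\cdot,y_0,v(y_0)-h)$ is $g$-affine by AH, and $\phi^h-\phi^0\approx h$. The section
\[S_h=\{u\le\phi^h\}=\bigcap_{y\in\overline V}\{x\in\overline U;\ g^*(x,y,\phi^h(x))\le v(y)\}\]
is convex in the coordinates $q_{\phi^h}$, by Lemma \ref{lem:qq}(a). Note that $S_0=G$.

\textit{Step 1. There is $C_0$ such that $|S_h|\le C|W_h|$, where}
\[W_h=\{y\in\overline V;\ d(x',y)\le C_0h\text{ for all }x'\in G\}.\]
Let $h>0$. We work in the coordinates $q_{\phi^h}$, translated so that the centroid of $S_h$ is $0$. Then $-S_h\subset nS_h$. Fix $\delta>0$ so small that $S'=(1-\delta)x_0+\frac\delta2S_h$ lies in a compact subset of $\Omega$ independent of $h$. Since $S'\subset(1-\frac\delta2)S_h$, for $x\in S'$ and $x'\in G$ the point
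\[x''=x+\kappa(x-x'),\qquad\kappa=\frac{\delta}{2(n+1)},\]
belongs to $S_h$. Let $y=T(x)$ and $F=g^*(\cdot,y,\phi^h(\cdot))$. We have $F(x'')\le v(y)$. We also have $F(x)\ge v(y)-Ch$, because $\phi^h(x)\le u(x)+Ch=\phi_y(x)+Ch$. Inequality \eqref{eq:qq} on the segment from $x'$ to $x''$ gives
\[F(x)-F(x')\le M\kappa^{-1}[F(x'')-F(x)]_+\le Ch.\]
So $F(x')\ge v(y)-Ch$, which implies $d(x',y)\le C_0h$. Hence $T(S')\subset W_h$, and \eqref{eq:push} yields $c|S_h|\le\int_{S'}f\le\int_{W_h}f^*\le C|W_h|$.

\textit{Step 2. For each $\overline x\in G$ we have $|K_h(\overline x)|\le C|S_h|$.}
Put $p_0=p(\overline x,y_0)$ and, for a small $\delta\in(0,1/2)$, let
\[W'=\{y;\ p(\overline x,y)\in p_0+\delta(K_h(\overline x)-p_0)\}.\]
This set lies in a compact subset of $\Omega^*$ independent of $h$. Suppose $y=T(x)\in W'$. Write $p(\overline x,y)=(1-\delta)p_0+\delta p_1$ with $p_1\in K_h(\overline x)$, and let $\psi_\theta=\psi_{\overline x,(1-\theta)p_0+\theta p_1}$. Then $\psi_0=\phi^0$ and
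\[\psi_\delta(x)\ge\phi_y(x)=u(x)\ge\psi_1(x)-h.\]
By \eqref{eq:qq}, $u(x)-\phi^0(x)\le\psi_\delta(x)-\psi_0(x)\le2M\delta h$. For $\delta$ small this puts $x$ in $S_h$. Thus $T^{-1}(W')\subset S_h$, and the claim follows from \eqref{eq:push}.

\textit{Step 3. If $G\ne\{x_0\}$ then $|W_h|=o(|K_h(\overline x)|)$ for some $\overline x\in G$.}
Write $q=q_{\phi^0}$. Choose $\eta$ such that $q\cdot\eta$ is not constant on $G$, and let $\overline x$ maximise it over $G$. With $p_0=p(\overline x,y_0)$, choose $\nu$ so that the curve $y(t)=Y(\overline x,u(\overline x),p_0+t\nu)$ has $y'(0)=\eta$. The maximum defining $v(y_0)$ is attained exactly on $G$, where $g^*_y=q$. Hence, as $t\to0^+$,
\[v(y(t))=v(y_0)+t\,q(\overline x)\cdot\eta+o(t)=g^*(\overline x,y(t),u(\overline x))+o(t).\]
So $d(\overline x,y(t))=o(t)$. By \eqref{eq:dK}, $K_h(\overline x)$ contains a segment parallel to $\nu$ whose length $L_h$ satisfies $L_h/h\to\infty$.

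Let $\{\overline x_\theta\}\subset G$ be a $g$-segment from $\overline x$ to a point where $q\cdot\eta$ is smaller, and put
\[\omega(p)=\psi_{\overline x,p}(\overline x_\theta)-u(\overline x_\theta).\]
At $p_0$ we have $D_\nu\omega=|g_z|\,(q(\overline x_\theta)-q(\overline x))\cdot\eta\le-c\theta$. Also $D\omega(p)=\overline x_\theta-\overline x+O(\theta^2)$ uniformly in $p$. So we may fix a small $\theta$ for which $D_\nu\omega\le-c\theta/2$ on all of $V_{\overline x}$.

If $y\in W_h$, then $p=p(\overline x,y)$ satisfies $p\in K_{Ch}(\overline x)$ and $|\omega(p)|\le Ch$, by \eqref{eq:samefocus} and \eqref{eq:dK}. Each line parallel to $\nu$ meets the set of these $p$ in length at most $Ch$. The volume of a convex body is at least a dimensional constant times the length of any chord times the area of its projection along that chord; see \cite[Lemma 6.9]{FKM}. With Lemma \ref{lem:growth} we conclude
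\[|W_h|\le\frac{Ch}{L_h}|K_{Ch}(\overline x)|\le\frac{Ch}{L_h}|K_h(\overline x)|.\]
This contradicts Steps 1 and 2 for small $h$.
\end{proof}

\section{Estimates on layers}\label{sec:layer}

In this section $u$ is any $g$-convex function, $P\in C^\infty(\R^n)$, $B_{3R}\subset U$, and $0<h\le1$. Put $H=P\circ Y$. We multiply $H$ and $A$ by a cutoff equal to $1$ near $\mathcal U_0$, so that they become smooth compactly supported functions of $(x,t,p)\in\R^{2n+1}$. A $g$-affine function satisfies $D^2\phi=A(\cdot,\phi,D\phi)$, and $H(\cdot,\phi,D\phi)$ is constant. Therefore
\begin{equation}\label{eq:integral}
H_x+H_t\,p+AH_p=0\quad\text{on }\mathcal U_0.
\end{equation}

To motivate the estimate, take $g=x\cdot y-z$, $P=y_2$ and $u$ smooth. The quantity $\Phi'(u_2)(u_{11}u_{22}-u_{12}^2)$ is the divergence of $\Phi(u_2)(u_{11}e_2-u_{12}e_1)$. So the integral of this minor over $\{|u_2|\le s\}$ is $O(s)$. We need a version for general $g$ and $P$ which sees the whole of $K_h(x)$, and we obtain it by averaging over supports.

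\subsection{Random supports}
For $x\in B_{3R}$ let $\pi_x$ be the probability measure on $V$ proportional to $e^{\phi_y(x)/h}dy$, or equivalently to $e^{-d(x,y)/h}dy$. These measures are familiar from entropic optimal transport and from the logarithmic Laplace transform in convex geometry; see \cite{Kla} for the volume argument in Lemma \ref{lem:gibbs}.

Let $y^0,y^1,y^2$ be independent with law $\pi_x$, and let $\EE$ denote expectation. For $a=0,1,2$ put
\[j^a=(t^a,p^a)=(\phi_{y^a}(x),D\phi_{y^a}(x))\in\R\times\R^n,\]
and define
\begin{gather*}
\tau=t^1-t^0,\qquad\eta=p^1-p^0,\qquad\zeta=p^2-p^0,\qquad\delta=|j^1-j^0|,\\
(b_0,b)=\eta_1(j^2-j^0)-\zeta_1(j^1-j^0)\in\R\times\R^n.
\end{gather*}
The vector $b=\eta_1\zeta-\zeta_1\eta$ is orthogonal to $e_1$, satisfies $|b|\le|\eta\wedge\zeta|$, and is unchanged by cyclic permutations of $y^0,y^1,y^2$.

\begin{lemma}\label{lem:gibbs}
Under $\pi_x$ the density of $p(x,y)$ is at least $c/|K_h(x)|$ on $K_h(x)$. Moreover
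\begin{gather}
\label{eq:moments}\EE\,\delta^2\le C\ell_h^2,\qquad\EE\,|\tau|\delta^2\le Ch\ell_h^2,\qquad\EE\,b_0^2\le Ch^2\ell_h^2,\\
\label{eq:mass}\int_{B_{3R}}\ell_h^2\,dx\le Ch,\qquad\int_{B_{3R}}\EE|b|^2\,dx\le Ch^2.
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:dK} and Lemma \ref{lem:growth}, $|\{y;d(x,y)\le\lambda h\}|\le C\lambda^n|K_h(x)|$ for $\lambda\ge1$, while $d\le Ch$ when $p(x,y)\in K_h(x)$. Hence $\int_Ve^{-d/h}dy\approx|K_h(x)|$, which gives the density bound, and $\EE(1+d/h)^4\le C$. Together with \eqref{eq:grad} this proves \eqref{eq:moments}.

Let $u_h=h\log\int_Ve^{\phi_y/h}dy$ and let $\Cov$ be the covariance matrix of $p^0$. Then
\[Du_h=\EE\,p^0,\qquad D^2u_h=\EE\,D^2\phi_{y^0}+h^{-1}\Cov.\]
For large $C$ the map $Du_h+Cx$ is the gradient of a strictly convex function on $B_{3R}$. It is injective with bounded image, so
\[\int_{B_{3R}}\det(I+h^{-1}\Cov)\,dx\le C.\]
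The integrand dominates $h^{-1}\sigma_1(\Cov)+h^{-2}\sigma_2(\Cov)$, where $\sigma_i$ is the $i$th elementary symmetric function of the eigenvalues. The density bound and \eqref{eq:samefocus} give $\ell_h^2\le C(\sigma_1(\Cov)+h)$. Independence gives $\EE|\eta\wedge\zeta|^2=6\sigma_2(\Cov)$. This proves \eqref{eq:mass}.
\end{proof}

\subsection{The upper bound}
Let $\Delta=\{(\alpha,\beta);\alpha,\beta\ge0,\ \alpha+\beta\le1\}$. For $s>0$ define
\[\mathcal E_{h,s}(x)=\EE\int_\Delta\chi_{\{|H|\le s\}}\,(H_p\cdot b)^2\,d\alpha\,d\beta,\]
where $H$ and $H_p$ are evaluated at $\big(x,\,j^0+\alpha(j^1-j^0)+\beta(j^2-j^0)\big)$.

\begin{lemma}\label{lem:layer}
For $s\ge h$ we have $\int_{B_{2R}}\mathcal E_{h,s}\,dx\le Csh^2$.
\end{lemma}

\begin{proof}
Choose a smooth $\Phi$ with $\Phi(0)=0$, $0\le\Phi'\le1$, $\Phi'=1$ on $[-s,s]$, and $|\Phi|\le2s$. For fixed $y^0,y^1$ let $j^\theta=(1-\theta)j^0+\theta j^1$. We define vector fields in $x$ by
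\[\xi=\eta_1H_p-(H_p\cdot\eta)e_1,\qquad X=\eta_1\int_0^1\Phi(H)\,\xi\,d\theta,\]
where $H$ and its derivatives are evaluated at $(x,j^\theta(x))$. Then $\xi\cdot\eta=0$, $X\cdot\eta=0$, and $|X|\le Cs\delta^2$.

\textit{Step 1. The divergence for fixed $y^0,y^1$.} We claim
\begin{equation}\label{eq:edge}
\dv X\ge-C(s+|\tau|)\delta^2.
\end{equation}
Introduce the symmetric matrix
\[W=(1-\theta)A(x,j^0)+\theta A(x,j^1)-A(x,j^\theta).\]
It vanishes for $\theta=0,1$, and $|W|+|\partial_\theta W|\le C\delta^2$.

The point $p^1$ is within $C|\tau|$ of the convex set $V_{x,t^0}$, which contains $p^0$. So $(x,j^\theta)$ is within $C|\tau|$ of $\mathcal U_0$ for all $\theta\in[0,1]$. This has two consequences. First, by A3w, for any fixed vector $\xi'$ orthogonal to $\eta$ the function $\theta\mapsto A(x,j^\theta)(\xi',\xi')$ has second derivative at least $-C|\tau||\xi'|^2$. Hence
\begin{equation}\label{eq:sign}
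W(\xi,\xi)\ge-C|\tau|\delta^2.
\end{equation}
Second, since $D_xp^\theta=A(x,j^\theta)+W$, identity \eqref{eq:integral} gives
\[D_x[H(x,j^\theta(x))]=WH_p+O(|\tau|).\]
Also $D_x\eta=A(x,j^1)-A(x,j^0)=O(\delta)$, so $\dv(\eta_1\xi)=O(\delta^2)$. Therefore
\[\dv X=\int_0^1\Phi'(H)\,W(\eta_1H_p,\xi)\,d\theta+O\big((s+|\tau|)\delta^2\big).\]
In the integral substitute
\[\eta_1H_p=\xi+\big(\partial_\theta[H(x,j^\theta)]-H_t\tau\big)e_1.\]
The term with $\xi$ is bounded below by \eqref{eq:sign}, and the term with $H_t\tau$ is $O(|\tau|\delta^2)$. The remaining term is
\[\int_0^1\partial_\theta[\Phi(H)]\,W(e_1,\xi)\,d\theta=-\int_0^1\Phi(H)\,\partial_\theta[W(e_1,\xi)]\,d\theta=O(s\delta^2).\]
This proves \eqref{eq:edge}.

\textit{Step 2. The derivative of the measure.} The logarithmic $x$-gradient of the density of $\pi_x$ at $y^a$ is $(p^a-\EE p^2)/h$. Since $p^0+p^1-2p^2=\eta-2\zeta$ and $X\cdot\eta=0$,
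\begin{equation}\label{eq:divE}
\dv\EE X=\EE\dv X-\frac2h\,\EE(X\cdot\zeta).
\end{equation}
Fix $x$ and the three foci, and regard $F=\Phi(H)H_p\cdot b$ as a function of $(t,p)$. Because $\xi\cdot\zeta=H_p\cdot b$, the number $X\cdot\zeta$ is the integral of the one-form $F\,dp_1$ along the edge from $j^0$ to $j^1$. Both $b$ and the joint law of the foci are invariant under cyclic permutations. So the three oriented edges of the triangle $j^0j^1j^2$ contribute equally in expectation. On the triangle $dp_1=\eta_1d\alpha+\zeta_1d\beta$, and Green's theorem gives
\[-\EE(X\cdot\zeta)=\frac13\,\EE\int_\Delta(\eta_1\partial_\beta F-\zeta_1\partial_\alpha F)\,d\alpha\,d\beta.\]
The integrand is the derivative of $F$ in the direction $(b_0,b)$. It equals
\[\Phi'(H)(H_p\cdot b+H_tb_0)(H_p\cdot b)+\Phi(H)\big(H_{pp}(b,b)+b_0H_{tp}\cdot b\big).\]
As $|\Phi(H)|\le\min\{2s,C\}$, this is at least $\frac12\Phi'(H)(H_p\cdot b)^2-Cb_0^2-Cs|b|^2$.

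\textit{Step 3. Integration.} We combine Step 2 with \eqref{eq:edge}, \eqref{eq:moments} and $h\le s$ to obtain
\[\dv\EE X\ge\frac1{3h}\mathcal E_{h,s}-Cs\ell_h^2-\frac{Cs}h\EE|b|^2,\qquad|\EE X|\le Cs\ell_h^2.\]
Multiply by a nonnegative cutoff supported in $B_{3R}$ and equal to $1$ on $B_{2R}$, and integrate by parts. By \eqref{eq:mass} we get $h^{-1}\int_{B_{2R}}\mathcal E_{h,s}\le Csh$.
\end{proof}

\subsection{The lower bound}
We now show that separated zeros force $\mathcal E_{h,s}$ to be large, unless $P$ is very small on the whole approximate subdifferential. As in Yomdin's approach to Sard's theorem \cite{Yom}, smoothness is used through approximation by Taylor polynomials. Write $\hat H_x=H(x,u(x),\cdot)$, so that $\hat H_x(p(x,y))=P(y)$.

\begin{lemma}\label{lem:poly}
There is a constant $C_1\ge1$ with the following property. Let $k\ge2$, $\gamma>0$, $x\in B_{2R}$, and $s_0=\max_{K_h(x)}|\hat H_x|$. Suppose $\hat H_x$ has $k$ zeros in $K_h(x)$ whose first coordinates are pairwise at least $\gamma w_h(x)$ apart. Then for every $s\ge s_0+C_1h$
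\[s_0\le C_{k,\gamma}\left(\ell_h(x)^k+\frac{h+\sqrt{\mathcal E_{h,s}(x)}}{w_h(x)}\right).\]
\end{lemma}

\begin{proof}
Write $K,\ell,w$ for $K_h(x),\ell_h(x),w_h(x)$, and $a^1,\dots,a^k$ for the zeros. For $\tilde p^0,\tilde p^1,\tilde p^2\in K$ define $\tilde\eta,\tilde\zeta,\tilde b$ in the same way as $\eta,\zeta,b$. Consider the seminorm given by
\[N_K(F)^2=\frac1{|K|^3}\int_{K^3}\int_\Delta\big(DF(\tilde p^0+\alpha\tilde\eta+\beta\tilde\zeta)\cdot\tilde b\big)^2.\]
We claim that every polynomial $Q$ of degree less than $k$ satisfies
\begin{equation}\label{eq:poly}
\max_K|Q|\le C_{k,\gamma}\Big(\frac{N_K(Q)}w+\max_i|Q(a^i)|\Big).
\end{equation}

By John's lemma there is an affine map $\mathcal A$ with $B_1\subset\mathcal AK\subset\overline{B_n}$, the balls being centred at $0$. After a rotation, the first coordinate of $\mathcal Ap$ is $\mu p_1$ plus a constant, with $\mu>0$. The width of $K$ in the direction $e_1$ lies between $\gamma w$ and $w$, so $2\le\mu w\le2n/\gamma$. For $\tilde Q=Q\circ\mathcal A^{-1}$ we have
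\[N_{B_1}(\tilde Q)\le C_nN_{\mathcal AK}(\tilde Q)=C_n\mu N_K(Q).\]
If $N_{B_1}$ vanishes on a polynomial, then its gradient is everywhere orthogonal to $e_1^\perp$, so it depends only on $p_1$. The space of polynomials of degree less than $k$ is finite dimensional. Hence on $B_n$ the polynomial $\tilde Q$ is within $C_kN_{B_1}(\tilde Q)$ of a polynomial in $p_1$ of degree less than $k$. We bound the latter by Lagrange interpolation at the first coordinates of the points $\mathcal Aa^i$, which are $2\gamma$ separated. This proves \eqref{eq:poly}.

Let $Q$ be the Taylor polynomial of degree $k-1$ of $\hat H_x$ at a point of $K$. Then $|\hat H_x-Q|\le C_k\ell^k$ on $K$. Since $|\tilde b|\le2w\ell$, also $N_K(\hat H_x-Q)\le C_kw\ell^k$. So \eqref{eq:poly} gives
\[s_0\le C_{k,\gamma}\big(\ell^k+N_K(\hat H_x)/w\big).\]

Finally, if $\tilde p^a=p(x,y^a)\in K$ for $a=0,1,2$, then $|j^a-(u(x),\tilde p^a)|\le Ch$. On the triangle $j^0j^1j^2$ we therefore have $|H|\le s_0+C_1h\le s$, and $H_p\cdot b$ differs by at most $Ch$ from the corresponding value of $D\hat H_x\cdot\tilde b$. The density bound in Lemma \ref{lem:gibbs} yields $N_K(\hat H_x)^2\le C(\mathcal E_{h,s}(x)+h^2)$, which completes the proof.
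\end{proof}

\section{Preimages of zero sets}\label{sec:zero}

\begin{proof}[Proof (Theorem \ref{thm:sard}).]
Let $\mathcal N=\{x\in B_R;\dist(x,\Sigma_P)<r\}$. We may assume $r$ is small. We fix an integer $k\ge2$ and a number $\gamma\in(0,1/4)$, to be chosen at the end. In Steps 1--3 the constants do not depend on $k$ or $\gamma$.

\textit{Step 1. Scales and a direction.}
For $x\in\mathcal N$ let $y_x$ minimise $d(x,\cdot)$ over the zeros of $P$ in $\overline V$, and put $h(x)=d(x,y_x)+r^2$. We claim
\begin{equation}\label{eq:stop}
h(x)\le Cr\,\ell_{h(x)}(x).
\end{equation}
There are $x'$ with $|x-x'|<r$ and $y\in Yu(x')$ with $P(y)=0$. Set $\tilde h=d(x,y)+r^2$, so $h(x)\le\tilde h\le Cr$. For $y_0\in Yu(x)$ the function $\phi_{y_0}-\phi_y$ equals $d(x,y)$ at $x$ and is nonpositive at $x'$. By \eqref{eq:grad} and $r\le\ell_{\tilde h}(x)$ we get $\tilde h\le Cr\ell_{\tilde h}(x)$. Since $\ell_{\tilde h}\le M\ell_{h(x)}\tilde h/h(x)$, this proves \eqref{eq:stop}.

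Fix a small constant $h_0\le R^2$ and put $h_i=\gamma^ih_0$. Let $m$ be the least integer with $h_m<r^2$, so that
\begin{equation}\label{eq:m}
m\le1+\frac{2\log(1/r)}{\log(1/\gamma)}.
\end{equation}
For a convex body $K$ and $L\ge1$, the directions in which $K$ has width less than $\diam(K)/L$ form a fraction at most $C_n/L$ of the sphere. Take $L=2C_n(m+1)$. By Fubini's theorem there is a direction, which we take as $e_1$, for which
\[\mathcal G=\{x\in\mathcal N;\ \ell_{h_i}(x)\le Lw_{h_i}(x)\text{ for }0\le i\le m\}\]
has measure at least $|\mathcal N|/2$. The constants in the previous sections do not depend on this choice.

\textit{Step 2. Coverings of a line.}
Fix a line $l$ parallel to $e_1$ and let
\[\mathcal G_i=\{x\in\mathcal G\cap l;\ h(x)\le h_i\}.\]
Then $\mathcal G_0=\mathcal G\cap l$ and $\mathcal G_m=\emptyset$. Let $\mathcal I_i$ be a cover of $\mathcal G_i$ by the least possible number $N_i$ of intervals $I_{h_i}(x)$ with $x\in\mathcal G_i$. These intervals lie in $B_{2R}$. By minimality no point belongs to three of them, and $N_0\le C$.

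Suppose $I\in\mathcal I_i$ contains a point $x'\in\mathcal G_i\setminus\mathcal G_{i+1}$. By Lemma \ref{lem:slow} and \eqref{eq:stop},
\[|I|\le\frac{Ch_i}{w_{h_i}(x')}\le\frac{CL\,h(x')}{\gamma\,\ell_{h(x')}(x')}\le\frac{CLr}\gamma.\]
Hence
\begin{equation}\label{eq:line}
\mathcal H^1(\mathcal G\cap l)\le\frac{CLr}\gamma\sum_{i<m}N_i.
\end{equation}

To compare $N_{i+1}$ with $N_i$, fix $i<m$ and $I=I_h(x)\in\mathcal I_i$, where $h=h_i$. Write $w=w_h(x)$ and $S=\mathcal G_{i+1}\cap I$. For $x'\in S$ we have $w_{\gamma h}(x')\le Cw$, so
\begin{equation}\label{eq:crude}
|I_{\gamma h}(x')|\ge c\gamma|I|.
\end{equation}
Thus $S$ can always be covered by $C/\gamma$ of the intervals $I_{\gamma h}(x')$, $x'\in S$.

Let $C_2$ be a Lipschitz constant for $p(\cdot,y)$ that is valid for all $y$. We call $I$ \emph{simple} if both of the following hold:
\begin{enumerate}
\item[(i)] $h\le\gamma w^2$;
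\item[(ii)] among the numbers $p_1(x,y_{x'})$, $x'\in S$, there are not $k$ that are pairwise at least $(1+2C_2)\gamma w$ apart.
\end{enumerate}
Since $|I|\le h/w$ and $w\le C$, condition (i) implies
\begin{equation}\label{eq:thin}
|I|\le\gamma w,\qquad|I|^2\le\gamma h,\qquad h\le C\gamma w.
\end{equation}

\textit{Step 3. For simple $I$ the set $S$ is covered by $Ck\log(1/\gamma)$ of the smaller intervals.}
By (ii) we may split $S$ into fewer than $k$ sets, on each of which $p_1(x,y_{x'})$ oscillates by at most $C\gamma w$. Let $S'$ be one of them.

For $a\in S'$ we have $d(a,y_a)\le\gamma h$, and so $d(x,y_a)\le3h$ by \eqref{eq:slow}. Then \eqref{eq:samefocus} and \eqref{eq:thin} give $|D_1\phi_{y_a}-p_1(x,y_a)|\le C\gamma w$ on $I$. So for $a,a'\in S'$ the function $\phi_{y_a}-\phi_{y_{a'}}$ oscillates by at most $C\gamma h$ on $I$. Its value at $a$ is at least $-\gamma h$. Evaluating at $a'$, we find
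\begin{equation}\label{eq:common}
d(a',y_a)\le C\gamma h\quad\text{for all }a,a'\in S'.
\end{equation}

Let $\rho(a)$ be the distance from $a\in S'$ to the nearer end of the convex hull of $S'$, and suppose $\rho(a)>0$. If $p(a,y)\in K_{\gamma h}(a)$, then $\phi_y-\phi_{y_a}$ is at least $-C\gamma h$ at $a$. By \eqref{eq:common} it is at most $C\gamma h$ on $S'$. We apply Taylor's formula on each side of $a$, with error $C|I|^2\le C\gamma h$, and obtain
\[|D_1\phi_y(a)-D_1\phi_{y_a}(a)|\le C\gamma h/\rho(a).\]
As $\rho(a)\le\sqrt{\gamma h}$, this and \eqref{eq:samefocus} imply $w_{\gamma h}(a)\le C\gamma h/\rho(a)$. Together with \eqref{eq:crude},
\[|I_{\gamma h}(a)|\ge c\max\{\rho(a),\gamma|I|\}\quad\text{for all }a\in S'.\]
So a bounded number of these intervals covers $S'\cap\{\rho\le\gamma|I|\}$, and a bounded number covers each set $S'\cap\{2^\nu\gamma|I|<\rho\le2^{\nu+1}\gamma|I|\}$, $\nu\ge0$. At most $C\log(1/\gamma)$ of these sets are nonempty, which proves the claim.

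\textit{Step 4. Counting the other intervals.}
Choose a constant $C_3\ge1$ so that, with $h'=C_3h$,
\[p(\hat x,y_{x'})\in K_{h'}(\hat x)\quad\text{for all }\hat x\in I\text{ and }x'\in\mathcal G_i\cap I.\]
This is possible by \eqref{eq:slow} and \eqref{eq:dK}, and we take $h_0\le1/C_3$. From here on constants may depend on $k$ and $\gamma$.

Suppose $I$ is not simple and fix $\hat x\in I$. The points $p(\hat x,y_{x'})$ above are zeros of $\hat H_{\hat x}$, and there is at least one of them because $x\in\mathcal G_i$. By Lemma \ref{lem:slow} and the definition of $\mathcal G$,
\[s_0:=\max_{K_{h'}(\hat x)}|\hat H_{\hat x}|\le C\ell_{h'}(\hat x)\le CLw.\]
Let $s$ be the smallest power of $2$ with $s\ge s_0+C_1h'$. It belongs to the set $\mathcal D$ of powers of $2$ in $[h',C]$, and
\begin{equation}\label{eq:inlayer}
|P(T(\hat x))|\le s_0\le s.
\end{equation}

If (i) fails then $s_0\le CLw\le CLh/w$. If (i) holds and (ii) fails then, as $|\hat x-x|\le\gamma w$, there are $k$ zeros of $\hat H_{\hat x}$ in $K_{h'}(\hat x)$ whose first coordinates are at least $\gamma w$ apart. Since $w\approx w_{h'}(\hat x)$, Lemma \ref{lem:poly} applies. In either case, writing $\ell=\ell_h(\hat x)$ and $\mathcal E=\mathcal E_{h',s}(\hat x)$,
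\[s\le C\Big(\frac{Lh}w+\frac{\sqrt{\mathcal E}}w+\ell^k\Big).\]
We bound $w/h$ according to which term on the right is largest. If it is the first, $w/h\le CL/s$. If it is the second,
\[\frac wh\le\frac{C\sqrt{\mathcal E}}{hs}\le\frac Cs+\frac{C\mathcal E}{h^2s}.\]
If it is the third, we use $w\le C\ell$. When $\ell^{k+1}\le h$ we get $ws\le Ch$, so $w/h\le C/s$. Otherwise $w/h\le Ch^{-1/(k+1)}\ell^2/h$.

In view of \eqref{eq:inlayer} we have shown that $w/h\le C\Psi_h$ everywhere on $I$, where
\[\Psi_h=h^{-\frac1{k+1}}\,\frac{\ell_h^2}h+\sum_{s\in\mathcal D}\Big(\frac Ls\,\chi_{\{|P\circ T|\le s\}}+\frac{\mathcal E_{h',s}}{h^2s}\Big).\]
As $|I|=2c_0h/w$, it follows that $\int_I\Psi_h\ge c$. So the number of intervals in $\mathcal I_i$ that are not simple is at most $C\int_{l\cap B_{2R}}\Psi_{h_i}$.

The three terms of $\Psi_h$ are estimated by \eqref{eq:mass}, \eqref{eq:sublevel} and Lemma \ref{lem:layer}, respectively. Since $h\ge r^2$, both $L$ and the cardinality of $\mathcal D$ are at most $C\log(1/r)$. Thus
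\begin{equation}\label{eq:psi}
\int_{B_{2R}}\Psi_h\le Ch^{-\frac1{k+1}}+C\log^2(1/r)\le Cr^{-\frac2{k+1}}.
\end{equation}

\textit{Step 5. Conclusion.}
By Steps 2--4,
\[N_{i+1}\le\kappa N_i+C\int_{l\cap B_{2R}}\Psi_{h_i},\qquad\kappa=C_4k\log(1/\gamma),\]
where $C_4\ge1$ is independent of $k$ and $\gamma$. We iterate this, substitute in \eqref{eq:line}, and integrate over the lines $l$ that meet $B_R$. With \eqref{eq:psi} we obtain
\[|\mathcal N|\le2|\mathcal G|\le CLm^2\kappa^m\,r^{1-\frac2{k+1}}.\]
By \eqref{eq:m}, $\kappa^m\le\kappa\,r^{-2\log\kappa/\log(1/\gamma)}$. First choose $k$ with $2/(k+1)\le\epsilon/3$. Then choose $\gamma$ so small that $2\log\kappa/\log(1/\gamma)\le\epsilon/3$, which is possible because $\kappa$ grows only logarithmically in $1/\gamma$. Finally $Lm^2\le Cr^{-\epsilon/3}$, and the theorem follows.
\end{proof}

\section{Partial regularity}\label{sec:partial}

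Away from $\Sigma$ we appeal to the interior regularity theory for strictly $g$-convex solutions. Let $u$ be strictly $g$-convex in a ball $B\subset\subset U$ with $Yu(B)\subset\subset V$. Suppose there are $\lambda,\Lambda>0$ with $\lambda|S|\le|Yu(S)|\le\Lambda|S|$ for all Borel $S\subset B$. We use two results.
\begin{enumerate}
\item[(R1)] The function $u$ is $C^1$ in $B$ \cite[Corollary 1]{Ran}, and its gradient is locally H\"older continuous \cite[Theorem 2.4]{GK}; see the discussion following the corollary in \cite{Ran}.
\item[(R2)] If also $\int_{Yu(S)}f^*=\int_Sf$ for all such $S$, with $f,f^*$ positive and $C^2$ near $\overline B$ and $Yu(\overline B)$ respectively, then $u\in C^3(B)$ \cite[Theorem 3.4]{Tru21}; see also \cite{Tru22}. For smooth densities Schauder theory then gives $u\in C^\infty(B)$.
\end{enumerate}
These results are local. Their structure and height conditions hold, by AC and Lemma \ref{lem:qq}, once $U$ is replaced by a small ball and $J$ by the interior of $J_0$.

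\begin{proof}[Proof (Theorem \ref{thm:rough}).]
By \eqref{eq:push}, $T\in\Omega^*$ almost everywhere in $\Omega$. Since $Yu$ has closed graph, $Yu(x)$ meets $\overline{\Omega^*}$ for every $x\in\Omega$. It is connected, because $K_0(x)$ is convex. So $Yu(x)\subset\Omega^*$ whenever $x\in\Omega\setminus\Sigma$, and by Lemma \ref{lem:strict} $u$ is strictly $g$-convex at these points.

Let $B\subset\subset\Omega\setminus\Sigma$ be a ball. Then $Yu(\overline B)$ is a compact subset of $\Omega^*$. For Borel $S\subset B$ strict $g$-convexity gives $T^{-1}(Yu(S))=S$, so $\int_{Yu(S)}f^*=\int_Sf$. Thus (R1) applies.

For the second statement, cover $\overline{\Omega'}$ by finitely many balls $B_R$ with $B_{3R}\subset\subset\Omega$. For each of these and each $P$, \eqref{eq:push} and \eqref{eq:tame} give
\[\Big(\inf_{B_{3R}}f\Big)\,|\{x\in B_{3R};|P(T(x))|\le s\}|\le\int_{\{|P|\le s\}}f^*\le Cs.\]
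As $\Sigma\cap B_{3R}$ is contained in the union of the sets $\Sigma_P$, Theorem \ref{thm:sard} yields \eqref{eq:mink}.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:smooth}).]
Smoothness in $\Omega\setminus\Sigma$ follows from the preceding proof and (R2). We have $\partial\Omega^*\subset\partial D\cup\{F=0\}$. If $D\ne\R^n$, a smooth defining function for $D$ satisfies \eqref{eq:tame} because $f^*$ is bounded. So does $P=F$, because $\int_{\{F\le s\}}f^*\le|V|s$. Hence Theorem \ref{thm:rough} gives \eqref{eq:mink}. This estimate bounds the upper Minkowski dimension of each compact subset of $\Sigma$ by $n-1$, and therefore bounds the Hausdorff dimension of $\Sigma$.
\end{proof}

\begin{proof}[Proof (Corollary \ref{cor:ot}).]
In both cases let $u,v$ be Kantorovich potentials that are $c$-transforms of each other. Let $\mathcal C=\{(x,y);u(x)+v(y)+c(x,y)=0\}$.

(1) The conditions on $c$ are symmetric in $x$ and $y$, so Theorem \ref{thm:smooth} applies to both $u$ and $v$. Let $\Sigma,\Sigma^*$ be their singular sets. If $x\in\{f>0\}\setminus\Sigma$ then $y=T(x)\in\{f^*>0\}$, and by Lemma \ref{lem:strict} $x$ is the only point with $(x,y)\in\mathcal C$. So $y\notin\Sigma^*$ and the reverse optimal map sends $y$ to $x$. By symmetry the two smooth maps are mutually inverse.

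(2) Take $c=\dist^2/2$, which satisfies A3w away from antipodal pairs \cite{Loe11}. No antipodal pair lies in $\mathcal C$. Indeed, suppose $(-y,y)\in\mathcal C$. For all $x,y'$, with $\rho=\dist(y,y')$, we then have
\[v(y')-v(y)\ge\pi\rho-\rho^2/2\ge c(x,y)-c(x,y').\]
So $(x,y)\in\mathcal C$ for all $x$, and $T=y$ almost everywhere. This is impossible.

Let $u$ be differentiable at $x_0\in\{f>0\}$ and put $y_0=T(x_0)$. Take geodesic balls $U,V$ centred at $y_0$, the first with radius slightly less than $\pi$ and the second much smaller than the difference. For $V$ small enough, $\overline U$ and $\overline V$ are mutually $c$-convex and $U$ contains every $x$ paired by $\mathcal C$ with a point of $\overline V$. Let $O$ be the open set of points that are paired only with points of $V$. It contains $x_0$. On $O$ the function $u$ equals $\max_{y\in\overline V}(-c(\cdot,y)-v(y))$, which in a chart is a generalised solution for the densities $f\chi_O$ and $f^*\chi_V$. By Theorem \ref{thm:smooth}, $u$ is smooth near $x_0$ outside a set of dimension at most $n-1$. Countably many such neighbourhoods cover the points of differentiability in $\{f>0\}$. The remaining points have dimension at most $n-1$, since $u$ is semiconvex.
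\end{proof}

\begin{remark}\label{rem:sharp}
The bound $n-1$ is attained whatever the generating function. Suppose $\Omega$ is connected and $\Omega^*$ is the union of two nonempty open sets with disjoint closures. For any generalised solution $T$ is continuous on $\Omega\setminus\Sigma$ and takes values in both sets. So $\Sigma$ disconnects $\Omega$, which forces $\mathcal H^{n-1}(\Sigma)>0$.

Also, when $f^*\in C^\infty(\R^n)$ every point of $\Sigma$ is a true singularity. If $T$ were Lipschitz near $x\in\Sigma$ we would have $f^*(T(x))=0$, and \eqref{eq:push} would give the contradiction $\int_{B_r(x)}f\le\int_{B_{Cr}(T(x))}f^*=o(r^n)$.
\end{remark}

\appendix

\section{Quantitative quasiconvexity}\label{app}

\begin{proof}[Proof (Lemma \ref{lem:qq}).]
We follow the standard route through the differential inequality
\begin{equation}\label{eq:ode}
F''\ge-C|F'|,
\end{equation}
as in \cite{Tru14} and \cite[Section 9]{GK}. Suppose \eqref{eq:ode} holds and $F(\theta)>F(0)$. The left side of \eqref{eq:qq} equals $F'(\theta_1)>0$ for some $\theta_1<\theta$. Then $F'\ge e^{-C}F'(\theta_1)$ on $[\theta_1,1]$, which gives \eqref{eq:qq} with $M=e^C$. It follows that
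\[F(1)-F(0)\ge\Big(1+\frac{1-\theta}{M\theta}\Big)(F(\theta)-F(0)),\]
which gives \eqref{eq:qq2}. If $F(\theta)\le F(0)$ both inequalities are trivial.

To prove \eqref{eq:ode} we need two facts. First, splitting $\eta$ into parts parallel and orthogonal to $\xi$ shows that A3w implies
\begin{equation}\label{eq:a3}
D_{p_kp_l}A_{ij}\,\xi_i\xi_j\eta_k\eta_l\ge-C|\xi||\eta||\xi\cdot\eta|\quad\text{on }\mathcal U_0.
\end{equation}
Second, let $\phi=g(\cdot,y,z)$ be $g$-affine, put $\mu=-g_z(\cdot,y,z)$, and define
\[\mathcal L\omega=D^2\omega-A_{p_k}D_k\omega-A_t\,\omega,\]
with coefficients evaluated at $(\cdot,\phi,D\phi)$. Along a $g$-segment with respect to $\phi$, with velocity $\dot x$, every $C^2$ function $\omega$ satisfies
\begin{equation}\label{eq:lin}
\mu\,(\omega/\mu)''=\mathcal L\omega(\dot x,\dot x).
\end{equation}
Indeed, the difference of the two sides at a point is linear in $(\omega,D\omega)$. Differentiating $g_{xx}=A(x,g,g_x)$ in $y$ and $z$ shows that both sides vanish when $\omega=\mu(a+a'\cdot q_\phi)$ for constants $a,a'$. By A2 these functions realise every value of $(\omega,D\omega)$ at the point.

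(a) Fix $\theta_0$ and let $\psi=g(\cdot,y,F(\theta_0))$ and $\omega=\psi-\phi$ near $x_{\theta_0}$. Along the segment $\omega=a(\theta)(F(\theta)-F(\theta_0))$, where $a\approx1$ and $|a'|\le C$. At $\theta_0$ we have $\omega=0$, $Dw\cdot\dot x=aF'$ with $w=\omega$, and
\[\mathcal L\omega=A(\cdot,\phi,D\psi)-A(\cdot,\phi,D\phi)-A_{p_k}(\cdot,\phi,D\phi)D_k\omega.\]
By AC, Taylor's formula and \eqref{eq:a3}, the right side of \eqref{eq:lin} is at least $-C|F'|$. The left side is $aF''+O(|F'|)$. This proves \eqref{eq:ode}.

(b) Fix $\theta$, take $\phi=\psi_\theta$, and let $\{x_\sigma\}_{\sigma\in[0,1]}$ be the $g$-segment from $x$ to $x'$ with respect to $\phi$. Put $\omega_1=\partial_\theta\psi_\theta$ and $\omega_2=\partial^2_\theta\psi_\theta$. The function $\omega_1/\mu$ is affine in $q_\phi$ and vanishes at $x$. So along the segment it equals $\sigma\beta$, where $\beta=F'(\theta)/\mu(x')$. In particular $|\omega_1|+|D\omega_1\cdot\dot x|\le C|\beta|$ there. Differentiating $D^2\psi_\theta=A(\cdot,\psi_\theta,D\psi_\theta)$ twice in $\theta$ gives
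\[\mathcal L\omega_2=A_{p_kp_l}D_k\omega_1D_l\omega_1+2A_{tp_k}\omega_1D_k\omega_1+A_{tt}\omega_1^2.\]
By \eqref{eq:a3} and \eqref{eq:lin}, $(\omega_2/\mu)''\ge-C|\beta|$ along the segment. Since $\omega_2$ and $D\omega_2$ vanish at $x$, we obtain $F''(\theta)=\omega_2(x')\ge-C|\beta|\ge-C|F'(\theta)|$.
\end{proof}

\end{document}
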